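\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\sylow}{\mathcal{K}_p}
\newcommand{\fieldp}{\mathbb{F}_p}
\newcommand{\autxs}{\mathop{\mathrm{Aut}}(X^*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}

\title{Sections, decimations, and automatic unitriangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

Finite automata are used in algebra in two different ways. An invertible
Mealy automaton defines an automorphism of a rooted tree. Such
automorphisms are called finite-state, and they generate many of the
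best known self-similar groups (see~\cite{nek}). A Moore automaton reads
the digits of an index and returns a term of a sequence, or an entry of
an infinite matrix. Such sequences and matrices are called automatic
(see~\cite{as:book}).

R.~Grigorchuk, Y.~Leonov, V.~Nekrashevych, and
V.~Sushchansky~\cite{glns} connected the two notions. An automorphism
$g$ of the $d$-ary rooted tree acts on the locally constant functions
from the boundary of the tree to a finite field. Their main
theorem~\cite[Theorem~4.14]{glns} says that the matrix of this action,
in any self-similar basis, is $d$-automatic exactly when $g$ is
finite-state. For $d=p$ prime and $g$ in the Sylow $p$-subgroup, they
also prove that the matrix is unitriangular in polynomial bases, and
they find its first diagonal~\cite[Theorems~5.5 and~5.13]{glns}.

The purpose of this note is to deduce all three theorems, in full
generality, from one identity (Lemma~\ref{lem:key}). We get it by
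evaluating the definition of the matrix on the words with a given
prefix. It shows that the decimations of the matrix of $g$ and the
matrices of the sections of $g$ have the same linear span. Over a finite
field this gives both directions of the main theorem at once
(Theorem~\ref{th:main}). Only elementary linear algebra is used, and no
outside result is assumed.

Let us compare this with the proofs in~\cite{glns}, which contains the
only proof of the main theorem known to us. There one attaches a matrix
recursion on operators to every basis, identifies it with the stencil
map when the basis is marked, introduces automatic operators, and shows
that this notion does not depend on the basis. Unitriangularity is
proved separately, in tensor powers of the self-similarity bimodule. The
first diagonal needs a third argument, which uses the explicit inverse
of a matrix of binomial coefficients and a decomposition of $g$. Our
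proofs need no recursions on operators, automatic operators, bimodules,
or explicit inverses, and each of the three theorems takes a few lines
once the identity is written down.

The argument owes several things to earlier work. On the first level of
the tree, the identity is equivalent to the formula by which
\cite[Lemma~4.11 and Proposition~4.13]{glns} conjugate the wreath
recursion to the stencil map. Finiteness of linear spans is used there
too. Our contribution is the direct derivation on all levels, and the
observation that unitriangularity and the first diagonal can be read off
from it. The study of spans of decimations goes back to regular
sequences~\cite{as:regular}; for matrices and groups of automata
see~\cite{bacher,sidki}. The unitriangular representation comes
from~\cite{lns,leonov}, and rests on L.~Kaloujnine's
work~\cite{kaloujnine}; see also~\cite[Section~5]{bg}. A different
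criterion of being finite-state, by automaticity of van der Put
coefficients, is given in~\cite{anashin,gs}.

The identity holds over every field. As a by-product,
Proposition~\ref{pr:anyfield} gives the form of the main theorem that
remains true when the field is infinite.

\section{Tree automorphisms and their matrices}

\subsection{Sections}

Let $X$ be an alphabet of $d\ge 2$ letters, let
$X^*=\bigcup_{\ell\ge 0}X^\ell$ be the rooted tree of finite words, and
let $X^\omega$ be the set of infinite words $x_0x_1\ldots$. An
automorphism $g\in\autxs$ permutes each level $X^\ell$ and the set
$X^\omega$.

\begin{defi}
The \emph{section} of $g$ at $v\in X^*$ is the automorphism $g|_v$ given
by
\[g(vw)=g(v)\,g|_v(w).\]
We call $g$ \emph{finite-state} if it has finitely many distinct
sections.
\end{defi}

Since $(gh)|_v=g|_{h(v)}h|_v$ and $g^{-1}|_{g(v)}=(g|_v)^{-1}$, every
element of a group generated by a finite automaton is finite-state.

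\subsection{Self-similar bases}

Let $\Bbbk$ be a field. The space $C(X^\omega,\Bbbk)$ of locally
constant functions consists of the functions that depend on finitely
many letters. Fix a \emph{marked basis}
$\mathsf{B}=(b_0,\ldots,b_{d-1})$ of $\Bbbk^X$, that is, a basis in
which $b_0$ is the constant function $\unit$. If $n\ge 0$ has base $d$
expansion $n=n_0+n_1d+n_2d^2+\cdots$, put
\[e_n(x_0x_1x_2\ldots)=b_{n_0}(x_0)\,b_{n_1}(x_1)\,b_{n_2}(x_2)\cdots.\]
The functions $e_i$ with $i<d^\ell$ depend only on the first $\ell$
letters, and they are the product basis of $\Bbbk^{X^\ell}$. Hence
$e_0=\unit,e_1,e_2,\ldots$ is a basis of $C(X^\omega,\Bbbk)$. It is the
\emph{self-similar basis} $\mathsf{B}_\infty$ of~\cite{glns}, with the
same ordering. By definition,
\begin{equation}\label{eq:split}
e_{i+d^\ell m}(vw)=e_i(v)\,e_m(w)
\qquad(v\in X^\ell,\ w\in X^\omega,\ 0\le i<d^\ell,\ m\ge 0).
\end{equation}

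The group $\autxs$ acts on $C(X^\omega,\Bbbk)$ by
$\pi_\infty(g)f=f\circ g^{-1}$. Let $A_g=(A_g(m,n))_{m,n\ge 0}$ be the
matrix of $\pi_\infty(g)$ in $\mathsf{B}_\infty$. Thus its $n$th column
is the unique finitely supported sequence for which
\begin{equation}\label{eq:def}
e_n(w)=\sum_m A_g(m,n)\,e_m(g(w))\qquad\text{for all }w\in X^\omega.
\end{equation}
The map $g\mapsto A_g$ is injective, because $\pi_\infty(g)$ sends the
characteristic function $\delta_v$ of $vX^\omega$ to $\delta_{g(v)}$.

\section{Automaticity}

\subsection{Decimations}

\begin{defi}
The \emph{decimations of level $\ell\ge 0$} of an infinite matrix $A$
are the matrices $D^\ell_{ij}$, $0\le i,j<d^\ell$, with entries
\[D^\ell_{ij}(m,n)=A(i+d^\ell m,\ j+d^\ell n).\]
The matrix $A$ is \emph{$d$-automatic} if its decimations of all levels
form a finite set. Likewise, a sequence $(a_n)$ is $d$-automatic if the
sequences $(a_{i+d^\ell m})_{m\ge 0}$, for $\ell\ge 0$ and
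$0\le i<d^\ell$, form a finite set.
\end{defi}

The decimations of level $\ell$ are the results of $\ell$ successive
decimations of level one, so this is the definition used in~\cite{glns}.

\subsection{Decimations and sections}

From now on, $D^\ell_{ij}$ are the decimations of $A_g$.

\begin{lemma}\label{lem:key}
For all $g\in\autxs$, $v\in X^\ell$, and $0\le j<d^\ell$,
\begin{equation}\label{eq:key}
e_j(v)\,A_{g|_v}=\sum_{i<d^\ell}e_i(g(v))\,D^\ell_{ij}.
\end{equation}
The decimations of $A_g$ of level $\ell$ have the same linear span as
the matrices $A_{g|_v}$, $v\in X^\ell$.
\end{lemma}

\begin{proof}
Write~\eqref{eq:def} for the column $j+d^\ell n$ and the word $vw$.
By~\eqref{eq:split} it reads
\[e_j(v)\,e_n(w)=\sum_m\Bigl(\sum_{i<d^\ell}e_i(g(v))\,
D^\ell_{ij}(m,n)\Bigr)e_m(g|_v(w)).\]
Comparing coefficients with~\eqref{eq:def} for $g|_v$, we
get~\eqref{eq:key}.

For $j=0$, the identity expresses $A_{g|_v}$ through decimations, since
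$e_0=\unit$. Conversely, fix $j$ and let $v$ run over $X^\ell$. The
square matrix $(e_i(g(v)))_{v,i}$ is invertible, because the $e_i$ are a
basis of $\Bbbk^{X^\ell}$ and $g$ permutes $X^\ell$. So the linear
system~\eqref{eq:key} can be solved for the $D^\ell_{ij}$ in terms of
the $A_{g|_v}$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.14]{glns}}]\label{th:main}
For every finite field $\Bbbk$ and every marked basis of $\Bbbk^X$, an
automorphism $g\in\autxs$ is finite-state if and only if $A_g$ is
$d$-automatic.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, the set of all decimations of $A_g$ and the set
$\{A_{g|_v}:v\in X^*\}$ have the same span. Over a finite field, a set
is finite if and only if its span is finite. Finally, distinct sections
have distinct matrices.
\end{proof}

\begin{corollary}\label{cor:diagonals}
If $\Bbbk$ is finite and $g$ is finite-state, then for every $r\ge 0$
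the diagonal $(A_g(n,n+r))_{n\ge 0}$ is a $d$-automatic sequence.
\end{corollary}

\begin{proof}
Given $0\le i<d^\ell$, write $i+r=j+d^\ell t$ with $0\le j<d^\ell$. Then
$0\le t\le r$, and the terms with $n=i+d^\ell m$ form the sequence
$(D^\ell_{ij}(m,m+t))_{m\ge 0}$. There are finitely many possibilities
for $t$ and for the matrix $D^\ell_{ij}$.
\end{proof}

\begin{examp}
Take $X=\Bbbk=\mathbb{F}_2$ and $b_1(x)=x+1$. Let $a$ be the adding
machine: $a(0w)=1w$, $a(1w)=0a(w)$. The four equations~\eqref{eq:key} of
level one are
\[I=D^1_{00},\qquad A_a=D^1_{00}+D^1_{10},\qquad
I=D^1_{01},\qquad 0=D^1_{01}+D^1_{11},\]
where $I$ is the identity matrix. Hence $D^1_{00}=D^1_{01}=D^1_{11}=I$
and $D^1_{10}=I+A_a$, as in~\cite[Example~5.8]{glns}. The decimations of
all levels lie in $\{0,I,A_a,I+A_a\}$.
\end{examp}

\subsection{Infinite fields}

This subsection is not needed for the other results. Over an infinite
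field, Theorem~\ref{th:main} may fail.

\begin{examp}
Take $\Bbbk=\mathbb{Q}$, $X=\{0,1\}$, and $b_1(x)=2x$. Let $g$ replace
every letter $x$ by $1-x$, so that $g$ is its own only section. From
$b_1(1-x)=2-b_1(x)$ we get $A_g(0,2^\ell-1)=2^\ell$. Every entry of
$A_g$ is the $(0,0)$ entry of a decimation, so $A_g$ is not automatic.
\end{examp}

What survives is the equivalence with \emph{regularity} in the sense
of~\cite{as:regular}. The count below adapts the standard proof that a
regular sequence with finitely many values is automatic.

\begin{proposition}\label{pr:anyfield}
Over any field, $g$ is finite-state if and only if the decimations of
$A_g$ span a space of finite dimension $r$. The number of sections of
$g$ is then between $r$ and $2^r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}, $r$ is the dimension of the span $W$ of the
operators $\pi_\infty(g|_v)$, so it is at most the number of sections.
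Suppose that $r$ is finite. The linear forms $L\mapsto(L\delta_u)(w)$,
for $u\in X^*$ and $w\in X^\omega$, separate the points of $W$. Hence
some $r$ of them are coordinates on $W$. All these coordinates of
$\pi_\infty(g|_v)$ are $0$ or $1$, so there are at most $2^r$ sections.
\end{proof}

\section{Unitriangular matrices}

\subsection{A criterion for unitriangularity}

A matrix is \emph{unitriangular} if it has ones on the main diagonal and
zeros below it. By the \emph{corner} of an infinite matrix we mean its
top left $d\times d$ submatrix. If $h\in\autxs$ acts on $X$ by the
permutation $\sigma$, then the corner of $A_h$ is the matrix of
$f\mapsto f\circ\sigma^{-1}$ in the basis $\mathsf{B}$. For elements of
a self-similar group, the next statement
is~\cite[Proposition~5.3]{glns}.

\begin{proposition}\label{pr:triangular}
If the corners of all matrices $A_{g|_v}$ are unitriangular, then $A_g$
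is unitriangular, and
\begin{equation}\label{eq:blocks}
A_g(i+d^\ell s,\ j+d^\ell s)=A_g(i,j)
\qquad(0\le i,j<d^\ell,\ 0\le s<d).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}, the corner of $D^\ell_{ij}$ is a linear
combination of unitriangular matrices. So its diagonal is constant,
which is~\eqref{eq:blocks}, and $A_g(i+d^\ell s,\ j+d^\ell t)=0$ for
$0\le t<s<d$. In other words, the top left submatrix of $A_g$ of size
$d^{\ell+1}$ is block upper triangular, and each of its $d$ diagonal
blocks is the top left submatrix of size $d^\ell$. Since $A_g(0,0)=1$,
induction on $\ell$ finishes the proof.
\end{proof}

\subsection{The Sylow subgroup in polynomial bases}

Let now $d=p$ be prime, and let $X=\Bbbk=\fieldp$. The Sylow
$p$-subgroup $\sylow\le\autxs$ consists of those $g$ for which every
section $g|_v$ acts on $X$ by a translation $x\mapsto x+a_g(v)$.

Call a marked basis \emph{polynomial} if each $b_s$ is a polynomial of
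degree $s$. For instance, $b_s(x)=x^s$ gives the Kaloujnine basis of
$C(X^\omega,\fieldp)$.

\begin{theorem}[{\cite[Theorems~4.14 and~5.5]{glns}}]
In every polynomial basis, $g\mapsto A_g$ is a faithful unitriangular
representation of $\sylow$. The matrix $A_g$ is $p$-automatic if and
only if $g$ is finite-state, and in that case all its diagonals are
$p$-automatic.
\end{theorem}

\begin{proof}
The polynomial $b_s(x-a)-b_s(x)$ has degree less than $s$, so
Proposition~\ref{pr:triangular} applies to every $g\in\sylow$. The rest
is Theorem~\ref{th:main} and Corollary~\ref{cor:diagonals}.
\end{proof}

\subsection{The entries next to the main diagonal}

Following~\cite{glns}, consider the polynomial basis
\begin{equation}\label{eq:binomial}
b_s(x)=(-1)^s\,\frac{(x+1)(x+2)\cdots(x+s)}{s!},\qquad 0\le s<p.
\end{equation}
Here $b_{p-1}$ is the characteristic function of $\{0\}$, and Pascal's
rule gives
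\begin{equation}\label{eq:pascal}
b_s(x-1)=b_s(x)+b_{s-1}(x),\qquad 0<s<p.
\end{equation}

\begin{theorem}[{\cite[Theorem~5.13]{glns}}]
Let $g\in\sylow$ and $n\ge 1$, and let $\ell$ be the $p$-adic valuation
of $n$. In the basis~\eqref{eq:binomial},
\[A_g(n-1,n)=\sum_{v\in X^\ell}a_g(v).\]
\end{theorem}

\begin{proof}
If $n=j+p^ks$ with $0<j<p^k$ and $0<s<p$, then $A_g(n-1,n)=A_g(j-1,j)$
by~\eqref{eq:blocks}, and $j$ has the same valuation as $n$. Erasing
leading digits in this way, we may assume that $n=p^\ell s$ with
$0<s<p$.

Summing~\eqref{eq:pascal} over $x$ shows that $b_0,\ldots,b_{p-2}$ have
sum $0$ on $X$, while $b_{p-1}$ has sum $1$. So, for $i<p^\ell$, the sum
of $e_i$ on $X^\ell$ is $1$ if $i=p^\ell-1$, and is $0$ otherwise.
Therefore, summing~\eqref{eq:key} with $j=0$ over $v$ gives
\[\sum_{v\in X^\ell}A_{g|_v}=D^\ell_{p^\ell-1,\,0}.\]
Take the entry $(s-1,s)$. On the right it is $A_g(n-1,n)$. On the left,
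$A_{g|_v}(s-1,s)$ is the coefficient of $b_{s-1}$ in $b_s(x-a_g(v))$,
which is $a_g(v)$ by repeated use of~\eqref{eq:pascal}.
\end{proof}

\end{document}
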